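# Beyond Good-for-MDP State Reduction: Stochastic LTL Planning at the Cost of Strategy Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Planning for a Linear Temporal Logic (LTL) goal in a Markov decision process (MDP) usually starts from a good-for-MDP (GFM) automaton, and much work has gone into making these automata small. We give a planning algorithm that builds no such automaton. Its running time is governed by the number $k$ of memory states that optimal strategies for the goal need, over all finite MDPs. This number is a lower bound on the size of every GFM automaton for the goal, however it is reduced.

For a formula of length $n$, the running time is polynomial in the MDP, in $2^n$ and in $k$ whenever the Rabin index of the formula is bounded. For arbitrary LTL, it is a fixed polynomial in the MDP times $(2k)^{\mathrm{poly}(n)}$. Hence, for every class of formulas, if optimal strategies with singly exponential memory exist, then they can be computed in singly exponential time. We also give formulas on which the algorithm is singly exponential, although all their GFM automata are doubly exponential.

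## 1 Introduction

Maximising the probability that an MDP satisfies an LTL goal is a basic problem in planning, verification and reinforcement learning. It is 2EXPTIME-complete (Courcoubetis and Yannakakis 1995), so the question is which goals are cheaper, and how to exploit this.

The usual method translates the goal into an automaton and solves its product with the MDP. Current tools use GFM automata, whose nondeterminism can be handed to the agent (Hahn et al. 2015; Sickert et al. 2016; Hahn et al. 2020). Weinhuber et al. (2025) lower the cost in two ways. They shrink a given GFM automaton, and they construct singly exponential GFM automata for the formulas $\mathsf{GF}\varphi$ with $\varphi$ co-safety.

Both methods leave a general question open. A reduction first needs the large automaton, and a direct construction has to be invented for each fragment. *If a goal has a small GFM automaton, can one plan efficiently without knowing that automaton?*

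We answer a stronger question. An automaton supplies the memory of the strategies obtained from it. So it has at least $\mathsf{mem}(\varphi)$ states, where $\mathsf{mem}(\varphi)$ is the memory that optimal randomised strategies for $\varphi$ need. This parameter is defined without reference to automata. We show that it controls the cost of planning.

- One algorithm solves every instance in time $|\mathcal M|^{O(1)}\cdot(2^{|\varphi|}\mathsf{mem}(\varphi))^{O(h+1)}$. Here $h$ is at most the Rabin index of $\varphi$ and at most $4|\varphi|^3$ (Theorem 1). In particular, it solves in exponential time every fragment that has singly exponential GFM automata, whether or not a construction is known.
- The algorithm can outperform every GFM automaton. There are formulas of length $O(n)$ that need three memory states, while their GFM automata need $\binom{2^n}{2^{n-1}}$ states (Theorem 2).
- Unless P = NP, the parameter cannot be lowered to the memory needed in the one MDP at hand (Theorem 3).

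The algorithm alternately restricts the MDP to behaviours that satisfy the goal and to behaviours that the agent can enforce. The first restriction needs a subset construction. Our central lemma shows that, for a *maximal* set of satisfying behaviours, a large subset construction yields an MDP in which small strategies fail.

## 2 Preliminaries

**Markov Decision Processes.** A finite MDP $\mathcal M$ has an initial distribution, rational transition probabilities, and a letter $L(s,a)\in\Sigma$ for each state $s$ and available action $a$. Its graph has an edge $(s,a,s')$, carrying the letter $L(s,a)$, for each transition of positive probability. The letters along a path form its *trace*.

A *$k$-state strategy* has $k$ memory states. It draws its initial memory from a distribution that depends on the initial state. It draws each action from a distribution that depends on the current state and memory. It draws the next memory from a distribution that depends on the current memory and the edge just taken.

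An *end-component* (EC) is a strongly connected sub-MDP, and a MEC is a maximal EC. We use the following facts (Baier and Katoen 2008).

- MECs are disjoint. Under every strategy, almost every path eventually stays in one of them.
- MECs, maximal reachability probabilities and optimal memoryless reachability strategies are computable in polynomial time.
- Büchi and co-Büchi objectives have deterministic memoryless strategies that are optimal from all states.
- The value of a Rabin objective is the maximal probability of reaching an EC whose set of transitions satisfies the objective.

**Linear Temporal Logic.** Formulas are built from $\mathit{tt}$ and atomic propositions with $\neg,\wedge,\mathsf X,\mathsf U$. The other operators are the usual abbreviations. The length $n=|\varphi|$ is the number of nodes in the syntax tree. Letters are sets of propositions of $\varphi$, so $|\Sigma|\le2^n$.

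*Co-safety* formulas are built from constants and literals with $\wedge,\vee,\mathsf X,\mathsf U$. Every model of such a formula has a *good prefix*, that is, a prefix all of whose extensions are models (Kupferman and Vardi 2001).

The *type* $\mathrm{tp}(w)$ of an infinite word $w$ is the set of subformulas of $\varphi$ that it satisfies. Let $T$ be the set of all types, so $|T|\le2^n$. We use the standard tableau facts (Vardi and Wolper 1986).

- There are maps $f_\sigma:T\to T$ with $\mathrm{tp}(\sigma w)=f_\sigma(\mathrm{tp}(w))$. They and $T$ are computable in time $2^{O(n)}$.
- Every type belongs to an ultimately periodic word.
- Say that a type $t$ *discharges* $\alpha\mathsf U\beta$ if $\alpha\mathsf U\beta\notin t$ or $\beta\in t$. Let $t_i=f_{w[i]}(t_{i+1})$ for all $i$. Then $t_0t_1\cdots$ lists the types of the suffixes of $w$ if, and only if, it discharges every $\mathsf U$-subformula infinitely often.

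**Automata.** A Rabin pair consists of a set of transitions to be seen finitely often and a set to be seen infinitely often. The *Rabin index* $d(\varphi)$ is the least number of pairs in a deterministic Rabin automaton for $\varphi$.

Let $\mathcal A$ be a complete nondeterministic Büchi automaton for $\varphi$. In the product $\mathcal M\times\mathcal A$, the agent chooses an action and a successor of $\mathcal A$ on its letter, and then the next state of $\mathcal M$ is drawn. The automaton is *GFM* if, for every finite $\mathcal M$, the maximal probability of an accepting run in the product equals the maximal probability of $\varphi$ in $\mathcal M$. We write $\mathsf{gfm}(\varphi)$ for the least number of states of a GFM automaton for $\varphi$.

## 3 Stochastic Planning Problem

**Overview.** Given $\mathcal M$ and $\varphi$, we want the maximal probability $\mathsf{Psem}(\mathcal M,\varphi)$ that the trace satisfies $\varphi$, and a strategy that attains it.

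**Strategy memory.** Let $\mathsf{mem}(\varphi)$ be the least $k$ such that every finite MDP has an optimal $k$-state strategy for $\varphi$. The memory updates may differ from one MDP to another.

**Lemma 1.** $\mathsf{mem}(\varphi)\le\mathsf{gfm}(\varphi)$.

Indeed, an optimal memoryless strategy of $\mathcal M\times\mathcal A$ is an optimal strategy for $\mathcal M$ that stores a state of $\mathcal A$. Since we allow random updates, the same reasoning covers any probabilistic automaton whose product yields optimal strategies. This includes the reduced automata of Weinhuber et al. (2025).

**Main result.**

**Theorem 1.** *There is an algorithm that, given $\mathcal M$ and $\varphi$, computes $\mathsf{Psem}(\mathcal M,\varphi)$ and an optimal strategy. Let $n=|\varphi|$, $k=\mathsf{mem}(\varphi)$ and $h=\min\{d(\varphi),4n^3\}$. The algorithm runs in time*
$$|\mathcal M|^{O(1)}\cdot(2^nk)^{O(h+1)},$$
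*and the strategy has $(2^nk)^{O(h+1)}$ states. The implied constants are absolute, and the algorithm is given neither $k$ nor $h$.*

Two consequences are immediate.

**Corollary 1.** *On formulas of bounded Rabin index, planning takes time polynomial in $|\mathcal M|$, $2^{|\varphi|}$ and $\mathsf{gfm}(\varphi)$.*

**Corollary 2.** *For every class $\mathcal C$ of LTL formulas, the following are equivalent.*

1. *For $\varphi\in\mathcal C$, optimal strategies with $2^{\mathrm{poly}(|\varphi|)}$ states exist in all finite MDPs.*
2. *For $\varphi\in\mathcal C$, such strategies can be computed in time $|\mathcal M|^{O(1)}\cdot2^{\mathrm{poly}(|\varphi|)}$.*

By Lemma 1, both statements hold whenever $\mathcal C$ has singly exponential GFM automata. The $\mathsf{GF}\varphi$ fragment of Weinhuber et al. is one such class.

## 4 Memory-Sensitive Planning

Fix $\varphi$, and put $k=\mathsf{mem}(\varphi)$ and $b=k\cdot4^n$. The algorithm has four steps.

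- First step: record in the MDP what remains to be satisfied.
- Second step: describe the satisfying behaviours of a component by the tableau.
- Third step: determinise enough of these descriptions to cover all of them.
- Fourth step: keep the parts that the agent can enforce, and recurse.

Proofs are in the appendices.

### Step 1: Residuals

For a finite word $u$, the *residual* $\rho_u\subseteq T$ is given by $\rho_\varepsilon=\{t:\varphi\in t\}$ and $\rho_{u\sigma}=f_\sigma^{-1}(\rho_u)$. Thus $uw\models\varphi$ exactly if $\mathrm{tp}(w)\in\rho_u$. We identify a residual with this set of words $w$.

**Lemma 2.** *There are at most $4b$ residuals.*

Let $\mathcal M_0$ be the reachable product of $\mathcal M$ with the deterministic automaton that tracks the residual.

### Step 2: Components and Candidates

Graphs are finite directed multigraphs. A graph $Z$ is *over* a graph $K$ if it comes with a map of vertices and edges into $K$ that preserves sources and targets. Such maps compose. We write $\Lambda(Z)$ for the set of images in $K$ of the finite paths of $Z$, and $F(z)$ for the images of the paths that start at $z$. We call $Z$ *deterministic* over $K$ if distinct edges leaving a vertex have distinct images.

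A *component* is a strongly connected graph over $\mathcal M_0$ with at least one edge. Its vertices inherit residuals and its edges inherit letters. An infinite path is *good* if its trace lies in the residual of its first vertex. A path is good if, and only if, any one of its suffixes is good.

A *random walk* gives each edge some fixed positive probability. Almost surely it traverses every finite path of the component infinitely often. A component is *winning* if all its random walks are almost surely good, and *losing* if they are all almost surely not good.

For a component $K$, let $K\times T$ have the vertices $(x,t)$ with $t$ in the residual of $x$. For each edge $x\to x'$ of $K$, with letter $\sigma$, it has the edges
$$(x,f_\sigma(t'))\to(x',t').$$
This graph is over $K$. It is *backward deterministic*: the image and the end vertex of a path determine the path.

A *candidate* of $K$ is a strongly connected component $C$ of $K\times T$, with at least one edge, in which each $\mathsf U$-subformula is discharged at some vertex. Let $C_x$ be its set of vertices above $x$.

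An *anchor* of $C$ is a path $\lambda\in\Lambda(C)$ with the following properties. All paths of $C$ with image $\lambda$ start in the same vertex $c_0$ and visit every vertex of $C$, and the set $y_0$ of their end vertices contains $c_0$.

Given an anchor, let $Y_C$ be the subset construction for $C$ started at $y_0$. Its vertices are the nonempty sets $y_0\cdot z$, where $y\cdot z$ is the set of vertices reached from $y$ by paths with image $z$. It is deterministic over $K$.

**Lemma 3.** *An anchor of $C$ can be computed in time polynomial in $|C|$ and $n$. Moreover:*

*(a) $Y_C$ is strongly connected and $\Lambda(Y_C)=\Lambda(C)$.*

*(b) If $\lambda zz'\in\Lambda(C)$, then $z'\in F(y_0\cdot z)$.*

*(c) If $y,y'$ lie above the same vertex of $K$ and $y\not\subseteq y'$, then $F(y)\not\subseteq F(y')$.*

**Lemma 4.** *Let $Z$ be a component over $K$.*

*(a) If some random walk on $Z$ is good with positive probability, then $\Lambda(Z)\subseteq\Lambda(C)$ for a candidate $C$ of $K$.*

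*(b) If $\Lambda(Z)=\Lambda(C)$ for a candidate $C$ of $K$, then $Z$ is winning.*

*In particular, each $Y_C$ is winning, and each component is winning or losing.*

**Lemma 5.** *Let $Z$ be strongly connected over $K$, and let $Y$ be deterministic over $K$. Then $\Lambda(Z)\subseteq\Lambda(Y)$ if, and only if, $F(z)\subseteq F(y)$ for some vertices $z,y$ above the same vertex of $K$. This can be tested in polynomial time.*

### Step 3: Determinising Maximal Candidates

In general, $Y_C$ is doubly exponential in $n$. Call $C$ *maximal* if $\Lambda(C)$ is maximal under inclusion among the candidates of $K$. The next lemma is the key to the running time.

**Lemma 6.** *If $C$ is maximal, then $Y_C$ has at most $k\,|\Sigma|\,|C_x|$ vertices above each vertex $x$ of $K$.*

The proof turns $Y_C$ into an MDP in which the agent must occasionally recall the current subset. An agent with too little memory confuses two subsets, and so produces strictly more behaviours than $C$ has. If it still wins, then $C$ was not maximal.

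We do not know which candidates are maximal, so the procedure $\mathsf{Cover}(K)$ tries them all under a growing budget. For $\kappa=1,2,4,\dots$, it does the following.

1. Start the construction of $Y_C$ for each candidate $C$. Abandon it once it has more than $\kappa|C_x|$ vertices above some $x$.
2. If every candidate $C'$ satisfies $\Lambda(C')\subseteq\Lambda(Y)$ for some completed $Y$, return the completed graphs.

**Lemma 7.** *$\mathsf{Cover}(K)$ runs in time polynomial in $|K|$ and $b$. It returns winning components, deterministic over $K$, which together have at most $2b$ vertices above each vertex of $K$. Every winning component $Z$ over $K$ satisfies $\Lambda(Z)\subseteq\Lambda(Y)$ for some returned $Y$. Finally, $K$ is winning if, and only if, $\Lambda(K)\subseteq\Lambda(Y)$ for some returned $Y$.*

### Step 4: Enforcing and Recursing

A component is *closed* if it is deterministic over $\mathcal M_0$ and its actions are complete. That is, a vertex with an edge above $(s,a,s')$ has an edge above every edge $(s,a,s'')$ of $\mathcal M_0$. The agent can realise a random walk on a closed component by choosing uniformly among the actions present.

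Let $Y$ be deterministic over $\mathcal M_0$. Its maximal closed subcomponents are the MECs that remain after deleting incomplete actions. We call them the MECs of $Y$.

The procedure $\mathsf{Explore}(K)$, for closed $K$, first computes $\mathsf{Cover}(K)$. If $K$ is winning, it records $K$. Otherwise it calls itself on each MEC of each $Y\in\mathsf{Cover}(K)$.

A branch of this recursion is a *descent*: a sequence of components $K_0,Y_0,\dots,K_{\ell-1},Y_{\ell-1}$, each over its predecessor, in which the $K_i$ are losing and the $Y_i$ are winning.

**Lemma 8.** *Every descent has $\ell\le\min\{d(\varphi),4n^3\}$.*

**Summary.** The complete algorithm is as follows.

- Build $\mathcal M_0$ and call $\mathsf{Explore}$ on each of its MECs.
- Let $\mathit{Goal}$ be the set of states of $\mathcal M_0$ that lie below a vertex of a recorded component.
- Return the maximal probability of reaching $\mathit{Goal}$.
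- The strategy maximises this probability. On reaching $\mathit{Goal}$, it performs a random walk in a recorded component.

## 5 Outperforming Every GFM Automaton

Lemma 1 can be very far from tight. Use two propositions to give each letter one of four *kinds* $A,B,C,N$, and use $p_1,\dots,p_n$ to give it an *address* in $\{0,1\}^n$.

A *round* is a factor whose kinds match $AN^*BN^*C$. Its first bit is $1$ if the address of its $B$-letter occurs in its first block of $N$-letters. Its second bit is $1$ if the address of its $C$-letter occurs in its second block. A round is *mixed* if its two bits differ. Define
$$\begin{aligned}
\mathit{same}&=N\wedge\textstyle\bigwedge_{i}\big(p_i\leftrightarrow N\,\mathsf U\,(\neg N\wedge p_i)\big),\\
\mathit{hit}^1&=\mathsf X(N\,\mathsf U\,\mathit{same}),\qquad \mathit{hit}^0=\neg\mathit{hit}^1,\\
r_{xy}&=A\wedge\mathit{hit}^x\wedge\mathsf X\big(N\,\mathsf U\,(B\wedge\mathit{hit}^y\wedge\mathsf X(N\,\mathsf U\,C))\big),\\
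\varphi_n&=\mathsf{GF}\,r_{00}\rightarrow\mathsf{GF}(r_{01}\vee r_{10}).
\end{aligned}$$
Thus $r_{xy}$ holds exactly where a round with bits $xy$ begins.

**Theorem 2.** *The formula $\varphi_n$ has length $O(n)$ and Rabin index at most $2$. It satisfies*
$$\mathsf{mem}(\varphi_n)\le3\qquad\text{and}\qquad\mathsf{gfm}(\varphi_n)\ge\binom{2^n}{2^{n-1}}.$$
*Hence our algorithm plans for $\varphi_n$ in time $|\mathcal M|^{O(1)}2^{O(n)}$, whereas every method that first writes down a GFM automaton takes doubly exponential time.*

Intuitively, an automaton has to compute one of the two bits, and each is expensive. An EC without mixed rounds, however, already determines their common value from the action in the middle of the round.

**Memory for a single MDP.** The parameter $\mathsf{mem}(\varphi)$ ranges over all MDPs, and this is needed.

**Theorem 3.** *Unless P = NP, no algorithm computes $\mathsf{Psem}(\mathcal M,\varphi)$ in time polynomial in $|\mathcal M|$, $2^{|\varphi|}$ and the least number of states of an optimal strategy for the given $\mathcal M$. This holds even for Rabin index one.*

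## 6 Conclusion

Stochastic LTL planning is singly exponential on every class of goals whose optimal strategies have singly exponential memory. To place a new fragment in exponential time, it therefore suffices to prove that small strategies exist. No automaton construction is needed, and by Theorem 2 a suitable one may not exist.

We leave open whether the exponent in Theorem 1 can be made independent of the Rabin index. We have not implemented the algorithm. Its bound includes the size of the LTL tableau, so we make no claim about running times on small benchmarks.

## References

- Baier, C.; Katoen, J.-P. 2008. *Principles of Model Checking*. MIT Press.
- Bustan, D.; Rubin, S.; Vardi, M. Y. 2004. Verifying ω-regular properties of Markov chains. CAV.
- Casares, A.; Löding, C.; Walukiewicz, I. 2026. Layered automata: A canonical model for automata over infinite words. arXiv:2601.15940.
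- Casares, A.; Ohlmann, P. 2025. The memory of ω-regular and BC(Σ⁰₂) objectives. ICALP.
- Colcombet, T.; Fijalkow, N.; Horn, F. 2014. Playing safe. FSTTCS.
- Courcoubetis, C.; Yannakakis, M. 1995. The complexity of probabilistic verification. *J. ACM* 42(4).
- Couvreur, J.-M.; Saheb, N.; Sutre, G. 2003. An optimal automata approach to LTL model checking of probabilistic systems. LPAR.
- Esparza, J.; Křetínský, J.; Sickert, S. 2020. A unified translation of linear temporal logic to ω-automata. *J. ACM* 67(6).
- Esparza, J.; Rubio, R.; Sickert, S. 2024. Efficient normalization of linear temporal logic. *J. ACM* 71(2).
- Fischer, R. 1975. Sofic systems and graphs. *Monatshefte für Mathematik* 80.
- Gharibian, S.; Rudolph, D. 2021. On polynomially many queries to NP or QMA oracles. arXiv:2111.02296.
- Gottlob, G. 1995. NP trees and Carnap's modal logic. *J. ACM* 42(2).
- Hahn, E. M.; Li, G.; Schewe, S.; Turrini, A.; Zhang, L. 2015. Lazy probabilistic model checking without determinisation. CONCUR.
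- Hahn, E. M.; Perez, M.; Schewe, S.; Somenzi, F.; Trivedi, A.; Wojtczak, D. 2020. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. TACAS.
- Kini, D.; Viswanathan, M. 2017. Complexity of model checking MDPs against LTL specifications. FSTTCS.
- Kupferman, O.; Vardi, M. Y. 2001. Model checking of safety properties. *Formal Methods in System Design* 19(3).
- Schewe, S.; Finkbeiner, B. 2007. Bounded synthesis. ATVA.
- Schewe, S.; Tang, Q.; Zhanabekova, T. 2022. On good-for-MDPs automata. arXiv:2202.07629.
- Sickert, S.; Esparza, J.; Jaax, S.; Křetínský, J. 2016. Limit-deterministic Büchi automata for linear temporal logic. CAV.
- Vardi, M. Y.; Wolper, P. 1986. An automata-theoretic approach to automatic program verification. LICS.
- Weinhuber, C.; De Giacomo, G.; Li, Y.; Schewe, S.; Tang, Q. 2025. Good-for-MDP state reduction for stochastic LTL planning. arXiv:2511.09073.
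- Zielonka, W. 1998. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200.

## Appendix A: Related Work

The closest algorithm is that of Hahn et al. (2015), which refines end-components lazily. It has no guarantee in terms of the smallest automaton or of strategy memory. Kini and Viswanathan (2017) and Weinhuber et al. (2025) obtain better bounds for particular syntactic fragments. Searching for a small strategy directly, as in bounded synthesis (Schewe and Finkbeiner 2007), takes time exponential in its size. Schewe, Tang, and Zhanabekova (2022) compare the succinctness of GFM automata with that of other automata, while Theorem 2 compares it with strategy memory.

Several of our ingredients are known.

- Lemma 4 is a form of the classical analysis of Markov chains through the tableau (Courcoubetis and Yannakakis 1995; Couvreur, Saheb, and Sutre 2003; Bustan, Rubin, and Vardi 2004).
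- The graph $Y_C$ is a Fischer cover (Fischer 1975), and Lemmas 3 and 5 use standard arguments about such covers.
- Bounding antichains of residuals by memory, as in Lemma 2, is due to Colcombet, Fijalkow, and Horn (2014) for safety games. Casares and Ohlmann (2025) treat ω-regular objectives in non-stochastic games. Lemma 6 carries the antichain idea to the limit behaviour of MDPs with randomised strategies.
- The alternation of winning and losing components follows the pattern of Zielonka trees (Zielonka 1998) and layered automata (Casares, Löding, and Walukiewicz 2026).
- Lemma 8 is auxiliary. Its proof uses the rewriting under limit assumptions of Esparza, Křetínský, and Sickert (2020) and Esparza, Rubio, and Sickert (2024). It also uses a counting argument of the kind known for trees of oracle queries (Gottlob 1995; Gharibian and Rudolph 2021).
- The address comparison in Section 5 is a standard device in LTL lower bounds.

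## Appendix B: Proof of Lemma 2

We show that at most $k|\Sigma|+1$ residuals have the same cardinality. The total is then at most $(|T|+1)(k|\Sigma|+1)\le4b$.

Suppose there are more. All but at most one are residuals of nonempty words. So there are a letter $\sigma$ and $k+1$ distinct residuals $\rho_i=\rho_{u_i\sigma}$ of equal cardinality. For $i\ne j$, choose an ultimately periodic word $w_{ji}\in\rho_j\setminus\rho_i$.

Consider the following finite MDP. It draws $i$ uniformly, emits $u_i$, and arrives at a state $\mathit{hub}$ that is common to all $i$. There, action $j\in\{1,\dots,k+1\}$ emits $\sigma$. The MDP then draws $i'\ne j$ uniformly and emits $w_{ji'}$. Playing $j=i$ wins surely, so the value is $1$.

Under a $k$-state strategy, some memory state occurs at $\mathit{hub}$ with positive probability for two different indices. An action $j$ played with positive probability in this memory state differs from one of them, say $i$. Then the trace $u_i\sigma w_{ji}$ has positive probability, and it violates $\varphi$. This contradicts $k=\mathsf{mem}(\varphi)$. ∎

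## Appendix C: Proofs of Lemmas 3, 4 and 5

**Proof of Lemma 3.** Take a nonempty closed path $\gamma$ of $C$ that visits all its vertices and has length at most $|C|^2$. Let $c_0$ be its first vertex and $v$ its image. Put $\lambda=v^{n+1}$.

Let $\pi$ be any path of $C$ with image $\lambda$. We claim that $\pi$ and $\gamma^{n+1}$ agree on each subformula of height $j$ at all positions below $(n+1-j)|v|$. Propositions are determined by the letters, and the Boolean and $\mathsf X$ cases are immediate. For $\alpha\mathsf U\beta$, recall that along each edge from a type $t$ to a type $t'$,
$$\alpha\mathsf U\beta\in t\iff\beta\in t\ \text{ or }\ (\alpha\in t\text{ and }\alpha\mathsf U\beta\in t').$$

If all vertices of $C$ contain $\alpha$ and omit $\beta$, then membership of $\alpha\mathsf U\beta$ is constant on $C$. Otherwise, among any $|v|$ consecutive positions of $\gamma^{n+1}$, there is one that contains $\beta$ or omits $\alpha$. The values of $\alpha$ and $\beta$ up to that position determine the value of $\alpha\mathsf U\beta$. This proves the claim.

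Heights are below $n$, so $\pi$ begins with $\gamma$. Also, $\gamma^{n+1}$ ends in $c_0$. Hence $\lambda$ is an anchor.

(a) Every path of $Y_C$ has the image of some path of $C$. Conversely, every vertex of $C$ is reachable from $c_0\in y_0$, and so belongs to a vertex of $Y_C$. Thus $\Lambda(Y_C)=\Lambda(C)$.

Given a vertex $y$ of $Y_C$ and $c\in y$, let $z$ be the image of a path from $c$ to $c_0$. Then $c_0\in y\cdot z$, so $y\cdot z\lambda=y_0$. Hence $Y_C$ is strongly connected.

(b) A path of $C$ with image $\lambda zz'$ is in $y_0$ after $\lambda$, and so it is in $y_0\cdot z$ after $\lambda z$.

(c) Take $c\in y\setminus y'$, and choose $z$ as in (a). A path with image $z\lambda$ is at $c_0$ after $z$. By backward determinism it starts at $c$. So $z\lambda\in F(y)\setminus F(y')$. ∎

**Proof of Lemma 4.** (a) There is a good path of $Z$ that traverses every finite path of $Z$ infinitely often. Annotate its image in $K$ with the types of the suffixes of its trace. This gives a path of $K\times T$, which eventually stays in one strongly connected component $C$. It discharges every $\mathsf U$-subformula infinitely often, so $C$ is a candidate. Every element of $\Lambda(Z)$ occurs after the path has entered $C$.

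(b) Let $\lambda$ be an anchor of $C$. Almost surely, the image of a random walk on $Z$ contains $\lambda$ infinitely often. All its prefixes belong to $\Lambda(C)$, so by König's lemma it is the image of an infinite path of $C$. That path visits every vertex of $C$ during each occurrence of $\lambda$. It therefore discharges every $\mathsf U$-subformula infinitely often, and its first type is the type of the trace. This type lies in the residual, by the definition of $K\times T$.

For the last sentence of the lemma, apply (b) to $Y_C$. Then apply (a) and (b) to $Z$ regarded as a graph over itself, where $\Lambda(C)\subseteq\Lambda(Z)$ holds trivially. ∎

**Proof of Lemma 5.** If $F(z)\subseteq F(y)$, then $\Lambda(Z)\subseteq\Lambda(Y)$, because every path of $Z$ is a suffix of a path from $z$.

Suppose no such pair exists. We build a path of $Z$ in stages, keeping the set of end vertices of the paths of $Y$ that have the same image. Start with an empty path at any vertex. If the current path ends in $z$ and the set contains $y$, append a path from $z$ whose image is not in $F(y)$. Since $Y$ is deterministic, the set becomes smaller. It eventually becomes empty, so $\Lambda(Z)\not\subseteq\Lambda(Y)$.

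Each inclusion $F(z)\subseteq F(y)$ is a reachability test in the product of $Z$ and $Y$. ∎

## Appendix D: Proofs of Lemmas 6 and 7

**Proof of Lemma 6.** Write $Y=Y_C$. Its vertices above $x$ are nonempty subsets of $C_x$. It suffices to show that at most $k|\Sigma|$ of them have the same cardinality.

Suppose there are more. Each has an incoming edge. So there are pairwise incomparable vertices $y_1,\dots,y_{k+1}$ above $x$, with incoming edges $e_1,\dots,e_{k+1}$ that all carry the same letter $\sigma$.

*The MDP.* We define an MDP $\mathcal N$ whose states are the edges of $Y$, a state $\mathit{hub}$, and the states of an initial path. To *enter* a vertex $y$ of $Y$ means the following random move.

- Draw an edge $e$ leaving $y$ uniformly.
- If $e=e_i$ for some $i$, then with probability $1/2$ go to $\mathit{hub}$. We call $i$ the *cause* of this visit.
- In all other cases, go to the state $e$.

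A state $e$ has one action, which emits the letter of $e$ and enters the target of $e$. The state $\mathit{hub}$ has the actions $1,\dots,k+1$. Action $j$ emits $\sigma$ and enters $y_j$. Initially, $\mathcal N$ emits a word $u$ such that $\rho_u$ is the residual of $y_0$, and then enters $y_0$.

*Its value is $1$.* Let the agent remember the last vertex $y$ entered. At $\mathit{hub}$, let it play the least $j$ such that $e_j$ leaves $y$. The trace after $u$ is then the trace of a random walk on $Y$, which is winning by Lemma 4. Hence some $k$-state strategy $\mu$ satisfies $\varphi$ almost surely in $\mathcal N$.

*The behaviour of $\mu$.* Consider the finite Markov chain induced by $\mu$, with the cause recorded at each visit to $\mathit{hub}$. After the initial path, its states are $(e,q)$ and $(\mathit{hub},i,q)$, where $q$ is a memory state.

We make this part of the chain a graph over $K$. Map $(e,q)$ to the image of the source of $e$, and map all transitions leaving it to the image of $e$. Treat $(\mathit{hub},i,q)$ in the same way, with $e_i$ in place of $e$. This map preserves sources and targets, since all $y_j$ lie above $x$. It preserves letters, since all $e_i$ carry $\sigma$. In particular, the residual of a state is the residual of the word emitted so far.

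Let $Z$ be a reachable bottom strongly connected component of the chain. As $\mu$ wins almost surely, the chain's random walk on $Z$ is almost surely good. By Lemma 4(a), $\Lambda(Z)\subseteq\Lambda(C')$ for some candidate $C'$.

Whenever a vertex $y$ is entered, every finite path of $Y$ from $y$ can be followed with positive probability without visiting $\mathit{hub}$, whatever the memory is. Since $Y$ is strongly connected, $\Lambda(C)=\Lambda(Y)\subseteq\Lambda(Z)$. Maximality of $C$ gives
$$\Lambda(Z)=\Lambda(C).$$

*The contradiction.* For each $i$, let $z_i$ be the image of a path of $Y$ from $y_0$ to the source of $e_i$. The anchor $\lambda$ leads from $y_0$ to $y_0$. So $Z$ has a path with image $\lambda z_i$ that ends in a state $(\mathit{hub},i,q_i)$.

Two different indices have the same memory state $q$. Let $j$ be an action that $\mu$ plays with positive probability at $\mathit{hub}$ in memory state $q$. One of the two indices, say $i$, differs from $j$. By Lemma 3(c), there is $z\in F(y_j)\setminus F(y_i)$.

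From $(\mathit{hub},i,q)$, the chain can play $j$ and then follow $z$. Writing $\bar e_i$ for the image of $e_i$, we obtain
$$\lambda z_i\bar e_iz\in\Lambda(Z)=\Lambda(C).$$
But $y_0\cdot z_i\bar e_i=y_i$, so Lemma 3(b) gives $z\in F(y_i)$. This is a contradiction. ∎

**Proof of Lemma 7.** Once $\kappa\ge k|\Sigma|$, Lemma 6 shows that the constructions for all maximal candidates are completed, and the procedure stops. So it stops with $\kappa\le2k|\Sigma|$.

Candidates are disjoint, so $\sum_C|C_x|\le|T|$. The returned graphs therefore have at most $2k|\Sigma||T|\le2b$ vertices above $x$. The same count bounds the abandoned constructions, up to one extra vertex each. The tests take polynomial time by Lemma 5. The remaining statements follow from Lemma 4 and the stopping condition. ∎

## Appendix E: Proof of Lemma 8

Write the descent as $Z_0,Z_1,\dots$, with each component over its predecessor.

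**The bound $d(\varphi)$.** Let $\mathcal D$ be a deterministic Rabin automaton for $\varphi$ with $d(\varphi)$ pairs. Let $Z_i\times\mathcal D$ be the product on the pairs $(z,q)$ in which the language of $q$ is the residual of $z$. This set of pairs is closed under edges.

Choose a bottom strongly connected component $B_0$ of $Z_0\times\mathcal D$. Suppose $B_i$ has been chosen. It projects onto $Z_i$, so the pairs of $Z_{i+1}\times\mathcal D$ that map into $B_i$ form a nonempty set. This set is closed under edges. Choose a bottom component $B_{i+1}$ inside it.

The sets $I_i$ of transitions of $\mathcal D$ used by $B_i$ decrease with $i$. A random walk on $B_i$ almost surely uses exactly $I_i$ infinitely often, and it projects to a random walk on $Z_i$. So $I_i$ satisfies a Rabin pair exactly if $Z_i$ is winning.

A pair that is satisfied by $I_i$ and $I_j$ is satisfied by every set between them. Any two winning members of the descent are separated by a losing one, so they need different pairs. Thus $\ell\le d(\varphi)$.

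**The bound $4n^3$.** For a component $Z$, write $\alpha\approx_Z\beta$ if, on every random walk on $Z$, almost surely $\alpha$ and $\beta$ agree at all but finitely many positions. All LTL operators look only into the future, so $\approx_Z$ is a congruence.

Call $\alpha\mathsf U\beta$ *stalled* in $Z$ if $\alpha\wedge\neg\beta\approx_Z\mathit{tt}$. Let $\mathrm{St}_Z(\psi)$ be the set of stalled $\mathsf U$-subformulas of $\psi$.

*Claim 1.* There are co-safety formulas $\psi^+\approx_Z\psi$ and $\psi^-\approx_Z\neg\psi$ that depend only on $\psi$ and $\mathrm{St}_Z(\psi)$. If the trace of some finite path of $Z$ is a good prefix of $\psi^+$, then $\psi$ almost surely holds infinitely often. Otherwise $\psi\approx_Z\mathit{ff}$.

The last two sentences follow from the first, since every finite path recurs almost surely. We prove the first by induction on $\psi$. Only $\mathsf U$ needs attention. Put $(\alpha\mathsf U\beta)^+=\alpha^+\mathsf U\beta^+$. If the formula is stalled, put $(\alpha\mathsf U\beta)^-=\mathit{tt}$. If it is not, then $\alpha^-\vee\beta^+$ has a good prefix in $Z$, and so $\alpha\wedge\neg\beta$ almost surely fails infinitely often. We can then put $(\alpha\mathsf U\beta)^-=\beta^-\mathsf U(\alpha^-\wedge\beta^-)$.

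*Claim 2.* Let $Z'$ be over $Z$.

(a) Suppose $Z$ and $Z'$ have the same stalled subformulas within $\alpha$ and $\beta$. If $\alpha\mathsf U\beta$ is stalled in $Z$, then it is stalled in $Z'$.

(b) If $\mathrm{St}_Z(\varphi)=\mathrm{St}_{Z'}(\varphi)$ and $Z'$ is winning, then $Z$ is winning.

For (a), a good prefix of $\alpha^-\vee\beta^+$ in $Z'$ also occurs in $Z$.

For (b), fix a vertex $z'$ of $Z'$. Let $\chi$ be a Boolean combination of subformulas of $\varphi$ that defines its residual. The formula $\chi^+$ is the same for $Z$ and $Z'$. A random walk on $Z'$ almost surely satisfies $\chi$ at each visit to $z'$, and hence satisfies $\chi^+$ at all late visits. So the trace of some finite path from $z'$ is a good prefix of $\chi^+$. A random walk on $Z$ almost surely traverses the image of this path infinitely often. At a late traversal it satisfies $\chi$, so the walk is good.

Let $\mathrm{ch}(\psi)$ be the number of indices $i$ with $\mathrm{St}_{Z_i}(\psi)\ne\mathrm{St}_{Z_{i+1}}(\psi)$. By Claim 2(b), $\ell\le\mathrm{ch}(\varphi)$.

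On an interval of the descent where $\mathrm{St}(\alpha)$ and $\mathrm{St}(\beta)$ are constant, Claim 2(a) lets the status of $\alpha\mathsf U\beta$ change at most once. Since $c$ changes cut the descent into $c+1$ intervals, for $\circ\in\{\wedge,\mathsf U\}$ we have
$$\mathrm{ch}(\alpha\circ\beta)\le2(\mathrm{ch}(\alpha)+\mathrm{ch}(\beta))+1.\tag{1}$$

*Claim 3.* If $D[\cdot]$ is a formula with a single hole, then
$$\mathrm{ch}(D[\chi])\le2\big(\mathrm{ch}(D[\mathit{tt}])+\mathrm{ch}(D[\mathit{ff}])+\mathrm{ch}(\chi)\big)+1.\tag{2}$$

Consider an interval on which the stalled sets of $D[\mathit{tt}]$, $D[\mathit{ff}]$ and $\chi$ are constant. It suffices to show that $\mathrm{St}(D[\chi])$ changes at most once there. Only the $\mathsf U$-subformulas of $D$ that contain the hole can change status. List them from the hole outwards as $\nu_i=\alpha_i\mathsf U\beta_i$.

A formula with a single hole is monotone or antitone in that hole. So its value at $\chi$ lies between its values at $\mathit{tt}$ and $\mathit{ff}$. Call $i$ *critical* if $\nu_i[\mathit{tt}]$ or $\nu_i[\mathit{ff}]$ is stalled. This is constant on the interval. Applying the observation to $\alpha_i\wedge\neg\beta_i$ shows that $\nu_i[\chi]$ can be stalled only if $i$ is critical.

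If no index is critical, nothing changes. Otherwise let $i$ be the least critical index. No $\nu_j[\chi]$ with $j<i$ is stalled. By Claim 2(a), the status of $\nu_i[\chi]$ therefore changes at most once.

Name the two constants $\mathit{lo}$ and $\mathit{hi}$ so that $\nu_i[\mathit{lo}]$ implies $\nu_i[\chi]$, and $\nu_i[\chi]$ implies $\nu_i[\mathit{hi}]$. In each component of the interval there are three cases.

- If $\nu_i[\chi]$ is stalled, then $\nu_i[\chi]\approx\mathit{ff}\approx\nu_i[\mathit{lo}]$.
- If it is not stalled and the hole is in $\alpha_i$, criticality gives $\beta_i\approx\mathit{ff}$. So $\nu_i[\chi]\approx\mathit{ff}\approx\nu_i[\mathit{hi}]$.
- If it is not stalled and the hole is in $\beta_i$, criticality gives $\alpha_i\approx\mathit{tt}$. By Claim 1, $\beta_i[\chi]$ then holds infinitely often almost surely. So $\nu_i[\chi]\approx\mathit{tt}\approx\nu_i[\mathit{hi}]$.

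By congruence, each $\nu_j[\chi]$ with $j>i$ has the status of $\nu_j[\mathit{lo}]$ in the first case, and that of $\nu_j[\mathit{hi}]$ in the other two. These statuses are constant on the interval. So $\mathrm{St}(D[\chi])$ changes only when the status of $\nu_i[\chi]$ does. This proves Claim 3.

Finally, let $\psi$ contain $m$ occurrences of $\mathsf U$. If $m=0$, then $\mathrm{ch}(\psi)=0$. For $m\ge1$ we show by induction that $\mathrm{ch}(\psi)\le4m^3-1$.

Choose a lowest node of $\psi$ whose subformula contains more than $m/2$ of the occurrences. This node is binary, so $\psi=D[\alpha\circ\beta]$. The numbers $m_0,m_1,m_2$ of occurrences in $D,\alpha,\beta$ are each at most $m/2$, and their sum is $m-1$ or $m$. By (1) and (2),
$$\mathrm{ch}(\psi)\le2\,\mathrm{ch}(D[\mathit{tt}])+2\,\mathrm{ch}(D[\mathit{ff}])+4\,\mathrm{ch}(\alpha)+4\,\mathrm{ch}(\beta)+3.$$
For $m=1$ the right-hand side is $3$. For $m\ge2$ some $m_i$ is positive, so it is at most
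$$16(m_0^3+m_1^3+m_2^3)-1\le4m^3-1.$$
Hence $\ell\le4n^3$. ∎

## Appendix F: Proof of Theorem 1

**Soundness.** A recorded component is closed and winning. From a state of $\mathit{Goal}$, the agent can therefore realise a random walk that is almost surely good. So the returned strategy satisfies $\varphi$ with at least the returned probability.

**Completeness.** The recursion is finite by Lemma 8. We claim that if $\mathsf{Explore}(K)$ is called and $Z$ is a closed winning component over $K$, then all states of $\mathcal M_0$ below $Z$ are in $\mathit{Goal}$. The proof is by induction on the height of the call.

If $K$ is winning, it is recorded and the claim holds. Otherwise, Lemmas 7 and 5 give $Y\in\mathsf{Cover}(K)$ and vertices $z,y$ with $F(z)\subseteq F(y)$. Form the product of $Z$ and $Y$ over $K$, starting at $(z,y)$, and let $Z'$ be a bottom strongly connected component of it.

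The edges leaving a pair $(z',y')$ of this product correspond bijectively to the edges leaving $z'$. Hence $Z'$ is closed and projects onto $Z$. By Lemma 4 it is winning, since the uniform random walk on $Z'$ projects to a random walk on $Z$. Its image in $Y$ is closed and strongly connected, and so lies in a MEC $K'$ of $Y$. Apply the induction hypothesis to $K'$ and $Z'$.

Now let $\mathcal D$ be a deterministic Rabin automaton for $\varphi$, used only in this proof. Then $\mathsf{Psem}(\mathcal M,\varphi)$ is the maximal probability of reaching an accepting EC in the reachable part of $\mathcal M_0\times\mathcal D$. Each such EC is a closed winning component over a MEC of $\mathcal M_0$. By the claim, its states lie above $\mathit{Goal}$. So $\mathsf{Psem}(\mathcal M,\varphi)$ is at most the returned probability.

**Cost.** By Lemma 2, $\mathcal M_0$ has at most $4b$ states above each state of $\mathcal M$. By Lemma 7 and the disjointness of MECs, the components explored at depth $j$ together have at most $4b(2b)^j$ vertices above each state of $\mathcal M$. Their out-degrees are bounded by those of $\mathcal M$.

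By Lemma 8, $j\le h$. Each call takes time polynomial in $b$ and the size of its component, and the final reachability problem takes time polynomial in $|\mathcal M_0|$. This gives the time bound.

The strategy stores either a residual or a vertex of a recorded component. It can number these objects separately above each state of $\mathcal M$. So $4b+\sum_{j\le h}4b(2b)^j$ memory states suffice. ∎

## Appendix G: Proof of Theorem 2

The length bound is clear. A deterministic automaton can recognise completed rounds and their bits. One Rabin pair then expresses that there are finitely many $00$-rounds, and a second that there are infinitely many mixed rounds.

**Three memory states suffice.** The formula $\varphi_n$ does not depend on finite prefixes. So each MEC $E$, regarded as an MDP, has the same value $0$ or $1$ at all its states. It is optimal to reach the MECs of value $1$ by a memoryless strategy and then to win inside them. We show that three states suffice inside such an $E$.

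If some path of $E$ has a mixed round as its trace, then choosing the actions of $E$ uniformly wins almost surely.

Otherwise, call a state-action pair *null* if it emits the $B$-letter of a $00$-round on some path of $E$. Consider any round in $E$ whose $B$-letter is emitted by a null pair. Join its first half to the second half of the witnessing $00$-round. The result is a path of $E$, so it is not mixed, and its first bit is $0$. The original round is not mixed either, so it is a $00$-round.

On the paths of $E$, therefore, $\varphi_n$ says that there are finitely many factors $AN^*BN^*C$ whose $B$-letter comes from a null pair. A deterministic co-Büchi automaton that reads state-action pairs checks this with three states: idle, after $AN^*$, and after $AN^*BN^*$ with a null pair. Its acceptance does not depend on the starting state. An optimal memoryless strategy of its product with $E$ is the required strategy.

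**GFM automata are large.** Let $\mathcal X$ be the family of sets of $2^{n-1}$ addresses. Suppose that $\mathcal A$ is GFM for $\varphi_n$ and has fewer than $|\mathcal X|=\binom{2^n}{2^{n-1}}$ states.

Consider the Markov chain that repeats the following, starting from a state $s_A$.

1. Emit a fixed $A$-letter.
2. Draw $X\in\mathcal X$ and emit its elements in increasing order as $N$-letters.
3. Draw $j\in X$ and move to a state $s_{B,j}$, which emits the $B$-letter with address $j$.
4. Draw $X'\in\mathcal X$ and emit its elements in the same way.
5. Draw $j'\in X'$ and move to a state $s_{C,j'}$, which emits the $C$-letter with address $j'$.

Each draw is uniform and happens on the transition that follows the previous letter. All rounds have bits $11$, so the chain satisfies $\varphi_n$ surely. Under an optimal memoryless strategy, its product with $\mathcal A$ therefore has a reachable bottom strongly connected component $W$ with an accepting transition.

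Fix $(s_A,q)\in W$. For $X\in\mathcal X$, let $p_X$ be the automaton state reached from there after steps 1 and 2. This state is chosen before $j$ is drawn, so $(s_{B,j},p_X)\in W$ for all $j\in X$. There are $X\ne\tilde X$ with $p_X=p_{\tilde X}$. Take $j\in\tilde X\setminus X$. Then $(s_{B,j},p_X)\in W$, although $j\notin X$.

Continue in $W$ from $(s_{B,j},p_X)$, and repeat this argument for steps 4 and 5. We obtain a set $X'$ and an address $j'\notin X'$ such that the automaton state $p'$ reached after listing $X'$ satisfies $(s_{C,j'},p')\in W$. One more step leads to some $(s_A,q')\in W$.

Thus $\mathcal A$ has a path from $q$ to $q'$ that reads a $00$-round. Inside $W$, there is a path from $(s_A,q')$ to $(s_A,q)$ that takes an accepting transition and reads only $11$-rounds. Repeating the two paths gives an accepting run on a word with infinitely many $00$-rounds and no mixed round. This word violates $\varphi_n$, a contradiction.

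The running time follows from Theorem 1 with $k\le3$ and $h\le2$. ∎

## Appendix H: Proof of Theorem 3

Take a 3-CNF formula with $m$ variables, and use $O(\log m)$ address bits to name its literals. Let
$$\psi=(N\,\mathsf U\,\mathit{same})\wedge\mathsf F\neg N.$$
This formula says that the first letter not of kind $N$ repeats the address of an earlier letter. It has length $O(\log m)$. It defines a reachability property, so its Rabin index is one.

The MDP visits the variables in order. At each variable, the agent emits one of its two literals as an $N$-letter, and the next state does not depend on this choice. The MDP then draws a clause uniformly. The agent emits one of the literals of this clause as a $B$-letter, and the MDP moves to a sink.

The assignment is fixed before the clause is drawn, so the value is $1$ exactly if the 3-CNF formula is satisfiable. In that case a memoryless strategy is optimal. The assumed algorithm would then return $1$ within a fixed polynomial number of steps in the size of the 3-CNF formula. Running it for that many steps decides satisfiability. ∎
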